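\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The two-point correlation function in the transition\\ from Poisson to GOE and GSE statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the two-point correlation function in the transition from Poisson statistics to the Gaussian orthogonal and the Gaussian symplectic ensemble, that is, for the real and the quaternion Rosenzweig--Porter model at its critical scaling. We prove that the limit of large matrix dimension exists. For every value of the transition parameter we express the spectral form factor as the sum of a threefold and a fourfold integral with explicit integrands. The exponent contains a complete elliptic integral in the real case and is a rational function in the quaternion case. The proof rests on a formula of Pizzetti type, which sums a series of powers of an invariant differential operator into an integral.
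\end{abstract}

\section{Introduction}\label{intro}

The levels of a generic integrable quantum system are uncorrelated, while those of a chaotic system repel each other like the eigenvalues of a Gaussian random matrix. The standard model for the passage between the two is a diagonal matrix with independent entries, perturbed by a small Gaussian matrix. It was introduced in 1960 by Rosenzweig and Porter~\cite{RP}, and it is equivalent to Dyson's Brownian motion~\cite{Dyson} started from Poisson distributed levels. The same crossover is the localization transition of the generalized Rosenzweig--Porter model~\cite{KKCA}.

For a perturbation from the Gaussian unitary ensemble the two-point function was found by Pandey~\cite{Pandey}, Guhr~\cite{Guhr}, and Kunz and Shapiro~\cite{KS}. These solutions depend on the determinantal structure of the unitary case. Time-reversal invariant systems require the orthogonal (GOE) or the symplectic ensemble (GSE), for which the Itzykson--Zuber integral has no such structure. For the GOE there are expansions at weak coupling~\cite{LS,YK,KYC}, results on mesoscopic scales~\cite{VCST}, and two exact starting points. Datta and Kunz~\cite{DK} wrote the generating function at large matrix dimension as a finite set of integrals, observed that elliptic functions appear in the orthogonal case, and postponed its evaluation. Guhr and Kohler~\cite{GK} calculated the diffusion kernel for the supergroup ${\rm UOSp}(4/4)$. It gives the two-point function as an integral of the initial condition over the eigenvalues of a supermatrix, with two further integrations inside the kernel. Coulembier and Kieburg~\cite{CK} applied their Pizzetti formulae to the corresponding Itzykson--Zuber integral over ${\rm SO}(4)/[{\rm SO}(2)\times{\rm SO}(2)]$, with the aim of making the Poisson--GOE calculation feasible. To our knowledge the calculation has not been completed. The recent study~\cite{CNRAD} of all three symmetry classes finds exact results available for the unitary class only.

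We carry out this calculation, with proofs, for both the GOE and the GSE. The result is theorem~\ref{main}. Pizzetti's formula and its generalizations in Ref.~\cite{CK} replace an invariant integral by a series in invariant differential operators, evaluated at one point. We use this idea in the opposite direction. The limit of large matrix dimension is easy to control for the series, and we then sum the series into an integral.

Several of our tools are known. The transfer of Dyson's Brownian motion to a diffusion in a fixed number of variables is due to Guhr~\cite{Guhr}; see Ref.~\cite{Des} for related dualities. Its generator is a deformed Calogero--Moser operator~\cite{SV}, and the transfer is an instance of the kernel identities of Ref.~\cite{HL}. Eigenfunctions have been constructed from such identities by contour integration, e.g.\ in Ref.~\cite{AMOS}. What we add is an explicit solution of the diffusion equation in four variables, the proof that it produces the form factor, and the estimates which justify the limit.

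Section~\ref{secprel} contains the model and our notation. In section~\ref{sketch} we explain the approach and state the result, which is proven in sections~\ref{seclimit} and~\ref{secpiz}. Two asymptotic regimes are evaluated in section~\ref{appl}, and section~\ref{concl} is a summary. The calculations with elliptic integrals are in appendices~\ref{appA} and~\ref{appB}.

\section{Preliminaries}\label{secprel}

We consider real symmetric ($\beta=1$) and quaternion Hermitian ($\beta=4$) matrices of dimension $N$. A Kramers pair of eigenvalues is counted once, also in traces. To treat both cases together we set
\begin{equation}
m:=\begin{cases}1,&\beta=1,\\-2,&\beta=4,\end{cases}\qquad
\Gamma:=\begin{cases}[0,\infty),&\beta=1,\\ e^{3\pi\imath/4}[0,\infty),&\beta=4.\end{cases}
\end{equation}
Thus $m^2=\beta$. The ray $\Gamma$ is oriented away from the origin. The model is
\begin{equation}\label{model}
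H=H_0+H_1,\qquad H_0=N\,{\rm diag}(\epsilon_1,\ldots,\epsilon_N).
\end{equation}
The $\epsilon_j$ are independent, with a uniformly H\"older continuous density $\nu$ such that $\rho:=\nu(0)>0$. The matrix $H_1$ is independent of $H_0$ and has a density proportional to $\exp[-\tr H_1^2/(2t)]$, $t>0$. We study the levels near the origin, where their density is $\rho$; other energies are reached by shifting $\nu$. The dimensionless transition parameter is $\rho^2t$.

To variables $y_i$ with weights $m_i\in\{1,-2\}$ we attach $p(y):=\sum_im_iy_i$ and the operator
\begin{equation}\label{Ddef}
\cD_y:=\sum_i\frac{\partial_i^2}{m_i}+\sum_{i<j}\frac{m_j\partial_i-m_i\partial_j}{y_i-y_j}
=\frac1{\mu_y}\sum_i\frac1{m_i}\partial_i\,\mu_y\,\partial_i,\qquad \mu_y:=\prod_{i<j}(y_i-y_j)^{m_im_j}.
\end{equation}
Let $L$ be half the flat Laplacian on our matrices. On functions of the eigenvalues $x_1,\ldots,x_N$ it acts as
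\begin{equation}\label{radial}
L=\frac12\sum_j\partial_j^2+\frac\beta2\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}=\frac m2\,\cD_x,
\end{equation}
where every $x_j$ has weight $m$.

\begin{lemma}\label{kernel}
(i) If $x_j$ has weight $m'_j\in\{1,-2\}$, then $K(x,y):=\prod_{i,j}(x_j-y_i)^{-m_im'_j/2}$ satisfies $\cD_xK=\cD_yK$.

\noindent(ii) If $\sum_im_i=0$ and $f$ is translation invariant, then $\cD(g(p)f)=g(p)\cD f$ for every function $g$.
\end{lemma}

\begin{proof}
Put $h_{ij}=1/(x_j-y_i)$. From $h_{ij}-h_{i'j}=(y_i-y_{i'})h_{ij}h_{i'j}$ we get
\[
\frac{4\cD_yK}K=\sum_{i,j,j'}m_im'_jm'_{j'}h_{ij}h_{ij'}+\sum_{i,i',j}m_im_{i'}m'_jh_{ij}h_{i'j}+\sum_{i,j}(2-m_i^2)m'_jh_{ij}^2 .
\]
Since $2-m_i^2=m_i$, this is symmetric under the exchange of the two sets of variables. For (ii), the difference of the two sides is $g''(p)f\sum_im_i+2g'(p)\sum_i\partial_if=0$.
\end{proof}

We call a holomorphic function $f$ \emph{regular} if all $\cD^nf$ extend holomorphically across the hyperplanes $y_i=y_j$.

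\begin{lemma}\label{cauchy}
If $f$ is regular and $|f|\le1$ on a polydisc of radius $\eta$, then $|\cD^nf|\le(Cn/\eta)^{2n}$ on the concentric polydisc of radius $\eta/2$. Here $C$ depends only on the number of variables. In particular, locally uniform limits of regular functions are regular, and such limits commute with $\cD^n$.
\end{lemma}

\begin{proof}
The quotients in Eq.~\eqref{Ddef} have their poles on different hyperplanes, so each of them, applied to $f$, is holomorphic. If $h$ is holomorphic and $|(y_i-y_j)h|\le1$ within distance $\delta$ of a point, then $|h|\le3/\delta$ at that point. This is clear if $|y_i-y_j|\ge\delta/3$, and otherwise it follows from the maximum principle on a circle of radius $2\delta/3$ in $y_i$. Together with Cauchy's estimates, one application of $\cD$ therefore costs a factor $C\delta^{-2}$ when the radius shrinks by $\delta$. We iterate with $\delta=\eta/(2n)$.
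\end{proof}

From now on $y$ consists of two triples $y_+=(w_1,w_2,\zeta_1)$ and $y_-=(w_3,w_4,\zeta_2)$, with weight $1$ for $w_j$ and weight $-2$ for $\zeta_j$. We write $\cD=\cD_y$, $p_\pm=p(y_\pm)$ and
\begin{equation}
F:=F_+F_-,\qquad F_+(x):=\frac{x-\zeta_1}{\sqrt{(x-w_1)(x-w_2)}},\qquad F_-(x):=\frac{x-\zeta_2}{\sqrt{(x-w_3)(x-w_4)}},
\end{equation}
with $F_\pm(\infty)=1$. For $x_j$ of weight $m$ we have $K=\prod_jF(x_j)^m$. A triple is \emph{collapsed} if its three entries coincide, in which case its factor $F_\pm$ equals $1$. Let $y(z,z')$ be the point where $y_+$ is collapsed at $z$ and $y_-$ at $z'$. Then
\begin{equation}\label{GG}
\partial_{\zeta_1}\partial_{\zeta_2}K\big|_{y(z,z')}=m^2G(z)G(z'),\qquad G(z):=\sum_j\frac1{z-x_j}.
\end{equation}
When the two triples lie in disjoint discs we define
\begin{equation}\label{phidef}
\varphi=\varphi_\beta:=\frac1{\pi\imath m}\oint F(x)^m\,dx,
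\end{equation}
where the contour encloses $y_+$ but not $y_-$. This function is translation invariant and homogeneous of degree one. It equals $0$ if $y_+$ is collapsed and $p_+$ if $y_-$ is collapsed.

We will restrict translation invariant functions to $p=0$, where we use the coordinates $(v,\sigma,r_1,r_2)$ given by
\begin{equation}\label{slice}
w_{1,2}=\frac{v\pm\imath\sqrt{r_1}}2,\qquad w_{3,4}=\frac{-v\pm\imath\sqrt{r_2}}2,\qquad \zeta_{1,2}=\pm\frac u2,\qquad u:=v-\sigma .
\end{equation}
Thus $p_\pm=\pm\sigma$. We abbreviate $|r|:=|r_1|+|r_2|$ and
\begin{equation}\label{abbr}
d:=v^2-u^2,\qquad q:=d-\frac{r_1+r_2}2,\qquad s:=\frac{r_1+r_2+2\sqrt{r_1r_2}\cos\vartheta}4,\qquad \langle\,\cdot\,\rangle:=\frac1\pi\int_0^\pi(\,\cdot\,)\,d\vartheta .
\end{equation}
The values of $s$ at $\vartheta=0,\pi$ are $s_\pm=(\sqrt{r_1}\pm\sqrt{r_2})^2/4$. The variable $v$ is always large, and square roots are fixed by their behaviour at $v=\infty$, e.g.\ $\sqrt{v^2+s}\sim v$. We write $\Res$ for $\frac1{2\pi\imath}\oint dv$ over a positively oriented circle which encloses all singularities. In appendix~\ref{appA} we show that
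\begin{equation}\label{phiexpl}
\varphi_1=\frac12\left\langle\frac{q+2s}{\sqrt{v^2+s}}\right\rangle,\qquad
\varphi_4=\frac d{2u}+\frac{(d+r_1)(d+r_2)}{8u^3}.
\end{equation}

To reduce $\cD$, take as coordinates $c=\frac14\sum w_j$, $p$, $v=\frac12(w_1+w_2-w_3-w_4)$, $u=\zeta_1-\zeta_2$, $r_1=-(w_1-w_2)^2$ and $r_2=-(w_3-w_4)^2$. The second order part of $\cD$ is then $\frac14\partial_c^2+2\partial_c\partial_p+\partial_v^2-\partial_u^2-8\sum_jr_j\partial_{r_j}^2$. Hence, on translation invariant functions and in the coordinates~\eqref{slice}, Eq.~\eqref{Ddef} becomes
\begin{equation}\label{Dred}
\cD=\frac1\mu\Big(\partial_v\mu\,\partial_v+\partial_v\mu\,\partial_\sigma+\partial_\sigma\mu\,\partial_v-8\sum_{j=1,2}\partial_{r_j}r_j\mu\,\partial_{r_j}\Big).
\end{equation}
Here $\mu$ is a constant multiple of $\mu_y/\sqrt{r_1r_2}$, namely
\begin{equation}\label{Jdef}
\mu:=\frac{J^2}{(\sigma^2+r_1)^2(\sigma^2+r_2)^2},\qquad
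J:=\frac{16u^2\sqrt{(v^2+s_+)(v^2+s_-)}}{\big((v+u)^2+r_1\big)\big((v+u)^2+r_2\big)} .
\end{equation}

\section{Sketch of the approach and main result}\label{sketch}

\subsection{The main idea}

This subsection is only a guide, and the proofs do not rely on it. The average over $H_1$ is the operator $e^{tL}$. By Eq.~\eqref{GG} and lemma~\ref{kernel} it can be moved from the $N$ levels to the six variables $y$. The average over the independent levels of $H_0$ then factorizes, and for $N\to\infty$ it becomes an exponential of $\varphi$. So the form factor is a series in $\cD$, applied to this exponential and evaluated where both triples are collapsed.

This is the differential side of a Pizzetti formula. For the integral side we need a solution of the heat equation of $\cD$ which concentrates on the collapsed configurations. As for the flat Laplacian, such a solution is a Gaussian times a homogeneous harmonic function. The harmonic function takes the place of the Itzykson--Zuber integral. We obtain it from a second application of lemma~\ref{kernel}, and it turns out to be a single complete elliptic integral together with a Dirac $\delta$-distribution.

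\subsection{The form factor}

The elliptic integral just mentioned depends on one more variable $\kappa$. It is
\begin{equation}\label{Wdef}
W:=\left\langle\frac{\xi(\xi+u)(q+2s-2u\varphi_4)-2us\varphi_4}{4u\,(v^2+s)^{1/2}(\xi^2+s)^{3/2}}\right\rangle,\qquad \xi:=u+\kappa .
\end{equation}
Note that $W$ contains the rational function $\varphi_4$ for both values of $\beta$.

Let $\cT$ be the space of entire functions with $|h(z)|\le Ce^{C|{\rm Im}\,z|}/(1+|z|^2)$ for some $C$. Their Fourier transforms $\widehat h(k)=\int h(x)e^{\imath kx}dx$ have compact support.

\begin{theorem}\label{main}
Let $\beta\in\{1,4\}$ and $t>0$. For $h_1,h_2\in\cT$ the model~\eqref{model} satisfies $\mE\tr h_1(H)\to\rho\,\widehat h_1(0)$ and
\begin{equation}\label{limit}
\lim_{N\to\infty}\mE\big[\tr h_1(H)\tr h_2(H)\big]=\rho^2\,\widehat h_1(0)\widehat h_2(0)+\frac\rho{2\pi}\int_\mR\widehat h_1(k)\widehat h_2(-k)S_\beta(k)\,dk .
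\end{equation}
With $a:=k^2t$ and $b:=\pi\beta\rho|k|t$, the form factor is, for $k\ne0$,
\begin{equation}\label{formula}
\begin{split}
S_\beta(k)={}&\frac2{mb}\int_{\Gamma^2}dr_1dr_2\,\Res\frac{J\,e^{maq/2}\big(e^{-b\varphi_\beta}-1\big)}{(1+r_1)^2(1+r_2)^2}\bigg|_{\sigma=1}\\
&+\frac2{mb}\int_0^1d\sigma\int_{\Gamma^2}dr_1dr_2\,\Res\frac{J^2\,W\,e^{maq/2}\big(e^{-b\varphi_\beta}-1\big)}{(\sigma^2+r_1)^2(\sigma^2+r_2)^2}\bigg|_{\kappa=1}.
\end{split}
\end{equation}
The functions $q$, $\varphi_\beta$, $J$ and $W$ are given in Eqs.~\eqref{abbr}, \eqref{phiexpl}, \eqref{Jdef} and~\eqref{Wdef}. The integral $\Res$ is taken first, for instance over $|v|=2+|r_1|^{1/2}+|r_2|^{1/2}$, and the remaining integrals converge absolutely.
\end{theorem}

\begin{remark}
The theorem determines the limiting two-point correlation function. If $h$ is continuous with compact support, its convolutions $h_l$ with Fej\'er kernels lie in $\cT$ and $\sup_x(1+x^2)|h-h_l|\to0$. Moreover $(1+x^2)^{-1}$ is bounded by a multiple of $\sin^2x/x^2+\sin^2(x-1)/(x-1)^2\in\cT$. Hence the measures $\mE\sum_{i\ne j}\delta_{(x_i,x_j)}$ converge vaguely. The limit is translation invariant, and after subtraction of $\rho^2$ its Fourier transform in the difference of the two levels is $\rho\,(S_\beta-1)$. It depends on $\nu$ only through $\rho$.
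\end{remark}

\section{The large $N$ limit in terms of the operator $\cD$}\label{seclimit}

For $b\in\mC$ we define
\begin{equation}
f_n:=\cD^n\big(e^{-b\varphi}-1\big),\qquad c_n(z-z';b):=\partial_{\zeta_1}\partial_{\zeta_2}f_n\big|_{y(z,z')},\qquad R_n:=n+100\big(1+|\sigma|+|r|^{1/2}\big).
\end{equation}
In this section and the next, constants $C$ may depend on $a$, $b$, $\nu$ and the test functions, but not on $n$, $N$ or the integration variables.

\begin{lemma}\label{fn}
The function $f_n$ is holomorphic wherever the triples lie in disjoint discs, and it has the following properties.
\begin{itemize}
\item[(i)] $f_n-\delta_{n0}(e^{-bp_+}-1)$ vanishes if one of the triples is collapsed. Hence, at fixed $v$,
\begin{equation}\label{taylor}
f_n=\delta_{n0}\big(e^{-b\sigma}-1\big)-\tfrac14c_n(v;b)\,\sigma^2+O\big(|\sigma|^3+|\sigma||r|+|r|^2\big).
\end{equation}
\item[(ii)] For $|v|\ge R_n$ we have $|f_n|\le C^{n+1}\exp\big[C(|\sigma|+|r|^{1/2})\big]$.
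\item[(iii)] $c_n(v;b)$ is a polynomial in $1/v$ without constant term.
\end{itemize}
\end{lemma}

\begin{proof}
For $l\ge1$ write $(\pi\imath m\varphi)^l=\oint K(x,y)\,dx_1\cdots dx_l$, with disjoint concentric circles which separate the triples. By lemma~\ref{kernel}, $\cD^n$ maps this to $\oint\cD_x^nK$, which is holomorphic in $y$. If $y_-$ is collapsed, then $K(x,y)=K(x,y_+)$, and the same lemma for one triple gives $\cD^n\varphi^l=\cD_{y_+}^np_+^l=\delta_{n0}p_+^l$. If $y_+$ is collapsed we get $0$ in the same way. By lemma~\ref{cauchy} we may sum over $l$. This proves holomorphy and (i). Because $f_n$ is symmetric in $w_1,w_2$ and in $w_3,w_4$, it is holomorphic in $r_1,r_2$.

Let $v\to\infty$ at fixed $\sigma,r_1,r_2$. On a contour of fixed size around $y_+$ we have $F_-\to1$, so $\varphi$ is holomorphic at $v=\infty$ with value $\sigma$. For $r_j\ne-\sigma^2$ the operator~\eqref{Dred} preserves holomorphy at $v=\infty$, and only its derivatives in $r_j$ contribute to the value there. Hence $f_n$ is holomorphic at $v=\infty$ with value $\delta_{n0}(e^{-b\sigma}-1)$. By continuity of the Laurent coefficients this holds for all $\sigma,r_1,r_2$.

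On a polydisc of radius $|v|/10$ around a point with $|v|=R_n$ we have $|\varphi|\le CR_n$. Lemma~\ref{cauchy} gives $|f_n|\le(Cn/R_n)^{2n}e^{CR_n}$ at this point, and the maximum principle in $|v|\ge R_n$ yields (ii). Finally $\varphi^l$ contributes a multiple of $v^{l-2n-2}$ to $c_n$ by homogeneity, and the value of $f_n$ at $v=\infty$ shows that $c_n$ vanishes there. This is (iii).
\end{proof}

We now write $\alpha:=ma$ and define the point evaluation
\begin{equation}
\ell_0(f):=\Res\Big(e^{\alpha v}\,\tfrac12\partial_\sigma^2f\big|_{\sigma=r_1=r_2=0}\Big),\qquad\text{so that}\qquad \ell_0(f_n)=-\tfrac14\Res e^{\alpha v}c_n(v;b).
\end{equation}

\begin{proposition}\label{series}
The two limits in theorem~\ref{main} hold with
\begin{equation}\label{Sseries}
S_\beta(k)=\frac2{mb}\sum_{n=0}^\infty\frac1{n!}\Big(-\frac1{2\alpha}\Big)^n\ell_0(f_n).
\end{equation}
For $k>0$ this is the restriction of an entire function of $k$ and $t$.
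\end{proposition}

\begin{proof}
Put $\Psi(H)=\tr h_1(H)\tr h_2(H)$. The functions $\widehat h_j$ have compact support. By Duhamel's formula for the derivatives of $e^{\imath kH}$, the derivatives of $\Psi$ of order $n$ are therefore bounded by $C_N^{n+1}$, uniformly in $H$. Hence, at fixed $N$,
\begin{equation}\label{finiteN}
\mE\,\Psi(H)=\sum_{n=0}^\infty\frac{t^n}{n!}\,\mE\,(L^n\Psi)(H_0).
\end{equation}
In the $n$th term we insert
\begin{equation}\label{lines}
\tr h_j=\frac1{2\pi\imath}\Big(\int_{\mR-\imath\eta}-\int_{\mR+\imath\eta}\Big)h_j(z)G(z)\,dz,\qquad \eta=n+1 .
\end{equation}

Let $z,z'$ lie on these lines and let $y$ lie in the polydisc of radius $\eta/2$ around $y(z,z')$. There $K$ is regular by lemma~\ref{kernel}, and it is bounded uniformly in the levels of $H_0$. By lemma~\ref{cauchy}, $\cD^n$ commutes with the average. Eqs.~\eqref{radial} and~\eqref{GG} give
\begin{equation}\label{ZN}
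\begin{gathered}
\mE\,L^n[G(z)G(z')]=\frac1{m^2}\Big(\frac m2\Big)^n\partial_{\zeta_1}\partial_{\zeta_2}\cD^nZ_N\big|_{y(z,z')},\\
Z_N:=\mE K=\Big(1+\frac1N\int_\mR\nu(x/N)\big(F(x)^m-1\big)dx\Big)^N .
\end{gathered}
\end{equation}
For real $x$ we have
\[
F(x)^m-1=\frac m2\Big(\frac{p_+}{x-z}+\frac{p_-}{x-z'}\Big)+e(x),\qquad |e(x)|\le\frac{C\eta^2}{|x-z|^2}+\frac{C\eta^2}{|x-z'|^2}.
\]
Since $\nu$ is integrable and uniformly H\"older continuous, $\nu$ is bounded and its Stieltjes transform is bounded on $\mC\setminus\mR$. Moreover $\int\nu(x/N)(z-x)^{-1}dx$ tends to a constant $g_\pm$ for $\pm{\rm Im}\,z>0$, and $g_--g_+=2\pi\imath\rho$. It follows that $|Z_N|\le e^{C\eta}$, uniformly in $N,z,z'$. By lemma~\ref{cauchy} the first line of Eq.~\eqref{ZN} is bounded by $C^{n+1}$. The same bound holds for $\int|h_j(x\pm\imath\eta)|dx$. We can thus let $N\to\infty$ under the sum~\eqref{finiteN} and the integrals~\eqref{lines}. By Vitali's theorem and lemma~\ref{cauchy} it suffices to find the pointwise limit of $Z_N$.

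If $z$ and $z'$ lie in the same half-plane, then $\int_\mR e=0$ and $Z_N\to\exp[-mg_\pm p/2]$. This function is annihilated by $\cD$. So $\mE L^n[G(z)G(z')]\to\delta_{n0}g_\pm^2$. With one derivative instead of two we get $\mE L^nG(z)\to\delta_{n0}g_\pm$, which gives the limit of $\mE\tr h_1(H)$.

If ${\rm Im}\,z>0>{\rm Im}\,z'$, then $\int_\mR e=\pi\imath m(\varphi-p_+)$, and therefore
\[
Z_N\to e^{-mg_-p/2}\,e^{-b_0\varphi},\qquad b_0:=-\pi\imath m\rho .
\]
Lemmas~\ref{kernel}(ii) and~\ref{fn}(i) yield
\[
\mE\,L^n[G(z)G(z')]\to\delta_{n0}\,g_+g_-+m^{-2}(m/2)^nc_n(z-z';b_0).
\]

The constants $g_\pm g_\pm$ and $g_+g_-$ add up to the first term of Eq.~\eqref{limit}. A polynomial $c$ in $1/v$ without constant term satisfies
\[
c(z-z')=-\imath\int_0^\infty e^{\imath k(z-z')}\Res\big(e^{-\imath kv}c(v)\big)\,dk .
\]
The two mixed terms therefore give the parts $k>0$ and $k<0$ of the integral in Eq.~\eqref{limit}, with the even function
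\[
S_\beta(k)=\frac{-\imath}{2\pi\rho m^2}\sum_{n=0}^\infty\frac{(mt/2)^n}{n!}\Res\big(e^{-\imath kv}c_n(v;b_0)\big),\qquad k>0 .
\]
By lemma~\ref{fn}(ii), $|c_n|\le C^{n+1}$ on a circle of radius $n+C$. So this series converges locally uniformly for $(k,t)\in\mC^2$, and it can be interchanged with the integral over $k$. Finally we substitute $v\to\lambda v$ with $\lambda=\imath mkt$. We have $c_n(\lambda v;b_0)=\lambda^{-2n-2}c_n(v;\lambda b_0)$, $\lambda b_0=b$ and $-\imath k\lambda=\alpha$, which gives Eq.~\eqref{Sseries}.
\end{proof}

\section{A Pizzetti formula for the operator $\cD$}\label{secpiz}

Let $\Theta$ be the Heaviside function. We regard
\begin{equation}
\chi:=J^{-1}\,\delta(\kappa-\sigma)+W\,\Theta(\kappa-\sigma)
\end{equation}
as a distribution in $\kappa,\sigma>0$ which depends holomorphically on $v,r_1,r_2$. The following proposition is proven in appendix~\ref{appB}.

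\begin{proposition}\label{harmonic}
The distribution $\chi$ is harmonic for the operator~\eqref{Dred}, i.e.\ $\cD\chi=0$.
\end{proposition}

\begin{lemma}\label{heat}
The distribution $U:=\kappa^2e^{\alpha q/(2\kappa)}\chi$ satisfies $-2\alpha\,\partial_\kappa U=\cD U$.
\end{lemma}

\begin{proof}
Let $\cE=v\partial_v+\sigma\partial_\sigma+2\sum_jr_j\partial_{r_j}$. From Eq.~\eqref{Dred}, $q=2\sigma v-\sigma^2-(r_1+r_2)/2$ and $\cE\mu=-8\mu$ we get $[\cD,q]=4\cE-4$. With $\cE q=2q$ and proposition~\ref{harmonic} this gives
\[
\cD(e^{\lambda q}\chi)=4\lambda\,e^{\lambda q}(\lambda q+\cE-1)\chi .
\]
We take $\lambda=\alpha/(2\kappa)$. The claim follows from the homogeneity $(\kappa\partial_\kappa+\cE)\chi=-\chi$.
\end{proof}

For $0<\kappa\le1$ we define
\begin{equation}\label{ell}
\ell_\kappa(f):=\int_0^\infty d\sigma\int_{\Gamma^2}dr_1dr_2\,\Res(\mu\,Uf).
\end{equation}
The right-hand side of Eq.~\eqref{formula} is $\frac2{mb}\ell_1(f_0)$. So theorem~\ref{main} follows from proposition~\ref{series} and the next theorem.

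\begin{theorem}\label{pizzetti}
For $f=e^{-b\varphi}-1$ the integrals over $\sigma,r_1,r_2$ in Eq.~\eqref{ell} converge absolutely, and
\begin{equation}\label{piz}
\ell_1(f)=\sum_{n=0}^\infty\frac1{n!}\Big(-\frac1{2\alpha}\Big)^n\ell_0(\cD^nf).
\end{equation}
For the constant function we have $\ell_1(1)=-\alpha/2$.
\end{theorem}

\begin{proof}
We show that $\ell_\kappa(f_n)$ is bounded by $C^{n+1}$, tends to $\ell_0(f_n)$ as $\kappa\to0$, and has the derivative $-\ell_\kappa(f_{n+1})/(2\alpha)$. Throughout we use that on $\Gamma^2$
\begin{equation}\label{ray}
{\rm Re}\,\frac{\alpha(r_1+r_2)}4\ge\frac{|\alpha||r|}6,\qquad |\sigma^2+r_j|\ge\frac{\sigma^2+|r_j|}3 .
\end{equation}

\emph{The term with $\Theta$.} In Eq.~\eqref{Wdef} we have
\[
q+2s-2u\varphi_4=\sqrt{r_1r_2}\cos\vartheta-\frac{(d+r_1)(d+r_2)}{4u^2}.
\]
Since $\langle\cos\vartheta\rangle=0$, and since $d$, $s$ and $\varphi_4$ vanish at $\sigma=r_1=r_2=0$, the function $W$ vanishes there to second order. It is homogeneous of degree $-1$, so
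\begin{equation}\label{Wbound}
|W|\le C|v|^{-3}\big(\sigma+|r|/|v|\big)^2\qquad\text{for }|v|\ge R_0,\quad 0<\sigma\le\kappa\le1,
\end{equation}
with an absolute constant. We take $\Res$ over the circle $|v|=2R_n+\kappa/\sigma$. On it $J$ is bounded. By Eqs.~\eqref{ray}, \eqref{Wbound} and lemma~\ref{fn}(ii),
\[
|vW|\le C\frac{\sigma^4}{\kappa^4}(\kappa+|r|)^2,\qquad \big|e^{\alpha q/(2\kappa)}f_n\big|\le C^{n+1}e^{C|r|^{1/2}-|\alpha||r|/(6\kappa)}\le C^{n+1}e^{-|\alpha||r|/(12\kappa)} .
\]
The product of the two bounds is at most $C^{n+1}\sigma^4/\kappa^2$. The integral of $|\sigma^2+r_1|^{-2}|\sigma^2+r_2|^{-2}$ over $\Gamma^2$ is at most $C\sigma^{-4}$. Hence
\begin{equation}\label{bulk}
\int_{\Gamma^2}|dr_1dr_2|\,\big|\Res(\mu Uf_n)\big|\le C^{n+1}\qquad\text{for }0<\sigma<\kappa,
\end{equation}
and this part of $\ell_\kappa(f_n)$ is at most $C^{n+1}\kappa$. A derivative $\partial_v$ improves the estimate by a factor $C\sigma/\kappa$. This is explicit for the exponential, and for $W$ and $f_n$ it follows from Cauchy's estimate on a disc of radius $|v|/2$. Therefore
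\begin{equation}\label{flux}
\int_{\Gamma^2}|dr_1dr_2|\,\big|\Res\mu\,(f_n\partial_vU-U\partial_vf_n)\big|\le C^{n+1}\sigma/\kappa\qquad\text{for }0<\sigma<\kappa .
\end{equation}

\emph{The term with $\delta$.} It equals
\begin{equation}\label{top}
\kappa^2e^{-\alpha\kappa/2}\int_{\Gamma^2}\frac{e^{-\alpha(r_1+r_2)/(4\kappa)}\,\Phi_n(\kappa,r_1,r_2)}{(\kappa^2+r_1)^2(\kappa^2+r_2)^2}\,dr_1dr_2,\qquad \Phi_n(\sigma,r_1,r_2):=\Res\big(e^{\alpha v}Jf_n\big).
\end{equation}
The function $\Phi_n$ is entire, and it obeys the bound of lemma~\ref{fn}(ii). We have $J=1$ for $\sigma=r_1=0$ and for $\sigma=r_2=0$, and $J=(1-\sigma^2/(v+u)^2)^2$ for $r_1=r_2=0$. Thus, at fixed $v$,
\begin{equation}\label{Jexp}
J=1-\frac{\sigma^2}{2v^2}+O\big(|\sigma|^3+|\sigma||r|+|r|^2\big).
\end{equation}
The first term of Eq.~\eqref{taylor} does not depend on $v$ and has no residue. So Cauchy's estimates give
\[
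\big|\Phi_n(\kappa,r_1,r_2)-\ell_0(f_n)\kappa^2\big|\le C^{n+1}e^{C|r|^{1/2}}\big(\kappa^3+\kappa|r|+|r|^2\big),\qquad|\ell_0(f_n)|\le C^{n+1}.
\]
For $c>0$ and $j=0,1,2$, the integral $\int_0^\infty x^je^{-cx/\kappa}(\kappa^2+x)^{-2}dx$ is $O(\kappa^{-2})$, $O(\log(2/\kappa))$ and $O(\kappa)$, respectively. Hence the expression~\eqref{top} differs from
\[
\ell_0(f_n)\,e^{-\alpha\kappa/2}\Big(\int_\Gamma\frac{e^{-\alpha\kappa x/4}}{(1+x)^2}\,dx\Big)^2
\]
by at most $C^{n+1}\kappa\log(2/\kappa)$. The last integral is bounded and tends to $1$ as $\kappa\to0$. Together with Eq.~\eqref{bulk} this shows that $\kappa\mapsto\ell_\kappa(f_n)$ is continuous on $[0,1]$ and bounded by $C^{n+1}$.

\emph{The derivative.} By Eq.~\eqref{Dred}, up to a total derivative in $v$,
\[
\mu\,(f_n\cD U-U\cD f_n)=\partial_\sigma\big[\mu(f_n\partial_vU-U\partial_vf_n)\big]-8\sum_j\partial_{r_j}\big[r_j\mu(f_n\partial_{r_j}U-U\partial_{r_j}f_n)\big].
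\]
We apply $\Res$, which removes derivatives in $v$, and integrate over $\Gamma^2$ and over $\sigma\ge\varepsilon$, where $\varepsilon<\kappa$. The derivatives in $r_j$ leave no boundary terms, because of the factor $r_j$ and the exponential decay. The distribution $U$ vanishes for $\sigma>\kappa$. So the only boundary term is at $\sigma=\varepsilon$, and it tends to zero with $\varepsilon$ by Eq.~\eqref{flux}. Lemma~\ref{heat} now gives
\[
-2\alpha\,\partial_\kappa\ell_\kappa(f_n)=\ell_\kappa(f_{n+1})
\]
as distributions on $(0,1)$. Since the right-hand side is continuous, this holds classically.

We can therefore apply Taylor's theorem to $\ell_\kappa(f_0)$ on $[0,1]$. The remainder after $n$ terms is at most $C^{n+1}/n!$, which proves Eq.~\eqref{piz}. The same three steps apply to the constant function. They show that $\ell_\kappa(1)$ does not depend on $\kappa$, and by Eq.~\eqref{Jexp} its limit at $\kappa=0$ is $-\Res(e^{\alpha v}/(2v^2))=-\alpha/2$.
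\end{proof}

\section{Two limits of the form factor}\label{appl}

The two terms of Eq.~\eqref{formula} play different roles. The first describes the decay away from the Poisson value $S_\beta=1$ and the onset of the linear ramp. The second produces the logarithm in the form factors of the GOE and the GSE.

In both proofs below we take $\Res$ over the circle
\begin{equation}\label{circle}
|v|=R+\frac{|r|}{16}+\frac1{|\alpha|\sigma},
\end{equation}
where $R$ exceeds a large absolute constant, so that $|v|\ge R_0$. The function $\varphi-\sigma$ is homogeneous of degree one and vanishes to second order at $\sigma=r_1=r_2=0$. Together with Eq.~\eqref{Wbound} this gives, on the circle and with absolute constants,
\begin{equation}\label{circlebounds}
|\varphi-\sigma|\le C\Big(\frac\sigma{|v|}+\frac{|r|}{|v|^2}\Big),\qquad |vW|\le C\alpha^2\sigma^4\big(1+|\alpha||r|\big)^2 .
\end{equation}

\begin{corollary}\label{cor1}
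For fixed $b>0$ and $a\to0$,
\begin{equation}\label{thouless}
S_\beta=e^{-b}+a\left[\frac{1-e^{-b}}b+\Big(\frac{\beta b}4-1\Big)e^{-b}\right]+o(a).
\end{equation}
\end{corollary}

\begin{proof}
Fix $R$. On the circle~\eqref{circle} the function $\varphi$ is bounded and $|e^{\alpha q/2}|\le Ce^{-|\alpha||r|/10}$. By Eq.~\eqref{circlebounds} the second term of Eq.~\eqref{formula} is $O(a^2)$. At $\sigma=1$, Eqs.~\eqref{phiexpl} and~\eqref{Jdef} give
\[
\varphi=1-\frac m{2v}+\frac{2m(m-1)-m(r_1+r_2)}{8v^2},\qquad J=1-\frac1{2v^2},
\]
up to errors $O\big((1+|r_1|)(1+|r_2|)|v|^{-3}\big)$, which contribute $O(a^2\log^2a)$. To this accuracy
\[
\Res e^{\alpha v}J\big(e^{-b\varphi}-1\big)=\frac\alpha2+e^{-b}\left[\frac{mb}2\prod_{j=1,2}\Big(1+\frac{\alpha r_j}4\Big)+\alpha\Big(\frac{m^2b^2}8-\frac{m(m-1)b}4-\frac12\Big)\right].
\]
An integration by parts gives $\int_\Gamma e^{-\alpha x/4}(1+\alpha x/4)(1+x)^{-2}dx=1-\alpha/4+o(a)$. We multiply by $2e^{-\alpha/2}/(mb)$ and use $m(m+1)=2$.
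\end{proof}

\begin{corollary}\label{cor2}
There is an absolute constant $\tau_0>0$ such that for $0<\tau:=|k|/(2\pi\rho)\le\tau_0$
\begin{equation}
\lim_{t\to\infty}S_1=2\tau-\tau\log(1+2\tau),\qquad \lim_{t\to\infty}S_4=\frac\tau2-\frac\tau4\log(1-\tau).
\end{equation}
\end{corollary}

\begin{proof}
By the last statement of theorem~\ref{pizzetti}, $S_\beta=\frac ab+\frac2{mb}\ell_1(e^{-b\varphi})$. The ratio $\gamma:=\alpha/b=2\tau/m$ is fixed, and we choose $R=1/(4|\gamma|)$. For small $\tau_0$, Eqs.~\eqref{ray} and~\eqref{circlebounds} imply
\[
{\rm Re}\,(\alpha q/2-b\varphi)\le1-b\sigma/2-|\alpha||r|/12
\]
on the circle. So the term at $\sigma=1$ tends to zero. In the other term we substitute $\sigma=x/b$ and $r_j=\sigma^2r'_j$, and obtain
\[
\frac2m\int_0^bdx\int_{\Gamma^2}\frac{dr'_1dr'_2}{(1+r'_1)^2(1+r'_2)^2}\;\frac1{x^2}\Res\Big(\frac{J^2W}{\sigma^2}\,e^{\alpha q/2-b\varphi}\Big).
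\]
By Eq.~\eqref{circlebounds}, $x^{-2}\Res(\cdots)$ is bounded by $Ce^{-x/2}$. At fixed $x,r'_1,r'_2$ and on a fixed circle we have $J\to1$ and $W/\sigma^2\to-\frac14\big(v^{-2}-(v+1)^{-2}\big)$, and the exponent tends to $x(\gamma v-1)$. By dominated convergence the limit is
\[
-\frac\gamma{2m}\int_0^\infty e^{-x}\,\frac{1-e^{-\gamma x}}x\,dx=-\frac\gamma{2m}\log(1+\gamma).
\]
It remains to add $a/b=2\tau/\beta$.
\end{proof}

These limits are the classical form factors of the GOE and the GSE~\cite{Mehta}. Furthermore, setting $\beta=2$ in Eq.~\eqref{thouless} reproduces the expansion of the unitary result, Eq.~(4.1) of Ref.~\cite{KS}. Neither fact was used in the derivation, so both are checks of Eq.~\eqref{formula}.

\section{Conclusions}\label{concl}

We determined the two-point correlations along the whole transition from Poisson statistics to the two time-reversal invariant Gaussian ensembles. We proved:
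\begin{itemize}
\item[1)] The large $N$ limit exists and depends on the diagonal entries only through their local density. For $k>0$ the form factor is an entire function of $k$ and $t$, see proposition~\ref{series}.
\item[2)] For all $k\ne0$ and $t>0$ the form factor is given by the explicit formula~\eqref{formula}. The GOE and the GSE share the functions $J$ and $W$.
\item[3)] The formula can be evaluated asymptotically, see corollaries~\ref{cor1} and~\ref{cor2}.
\end{itemize}
The restriction to small $\tau$ concerns corollary~\ref{cor2} only, not theorem~\ref{main}. To extract the strong coupling behaviour near the Heisenberg time $\tau=1$ one would need a saddle point analysis of Eq.~\eqref{formula}, which we have not carried out. Higher correlation functions and the level spacing distribution in the transition are also not treated here.

\appendix

\section{Periods of a quartic}\label{appA}

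Let $Q(x)=\prod_{j=1}^4(x-e_j)$ have distinct roots, with $e_1,e_2$ close to each other compared with their distance to $e_3,e_4$. We write $[h]_Q:=\frac1{2\pi\imath}\oint h\,dx/\sqrt Q$, where the contour encloses $e_1$ and $e_2$ only. The following lemma is a form of the classical reduction of elliptic integrals, cf.\ Ref.~\cite[\S20.6]{WW}.

\begin{lemma}\label{periods}
We have
\begin{equation}\label{second}
[Q'']_Q=\Big[\frac{6Q'(e_3)}{x-e_3}+Q''(e_3)\Big]_Q .
\end{equation}
Put $X=(e_1-e_3)(e_2-e_4)$, $Y=(e_1-e_4)(e_2-e_3)$ and $\lambda=\frac12\big(X+Y+(Y-X)\cos\vartheta\big)$. Then, for matching branches of the roots,
\[
[1]_Q=\langle\lambda^{-1/2}\rangle,\qquad[Q'']_Q=\big\langle(6\lambda-2X-2Y)\lambda^{-1/2}\big\rangle .
\]
In particular these two periods depend only on $X$ and $Y$.
\end{lemma}

\begin{proof}
The two arguments in Eq.~\eqref{second} differ by $12\sqrt Q\,\partial_x\big(\sqrt Q/(x-e_3)\big)$. The substitution $\lambda=(e_1-e_3)(e_2-e_3)(x-e_4)/(x-e_3)$ maps $e_1,e_2$ to $Y,X$. It turns $dx/\sqrt Q$ into $d\lambda/\sqrt{\lambda(\lambda-X)(\lambda-Y)}$, and the argument on the right of Eq.~\eqref{second} into $6\lambda-2X-2Y$. We then shrink the contour onto the segment from $X$ to $Y$.
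\end{proof}

In the coordinates~\eqref{slice} we have $F=M/\sqrt P$, where
\begin{equation}\label{Pdef}
\begin{gathered}
M(x):=x^2-\frac{u^2}4,\qquad P(x):=\prod_{j=1}^4(x-w_j)=x^4+a_2x^2+a_3x+a_4=M^2-\frac q2M+a_3x+a_0,\\
a_2=-\frac{q+u^2}2,\qquad a_4=\frac{u^4}{16}+\frac{qu^2}8+a_0,\\
2a_0=P\Big(\frac u2\Big)+P\Big(-\frac u2\Big)=\frac{d^2+r_1r_2+(r_1+r_2)(v^2+u^2)}8 .
\end{gathered}
\end{equation}
By Eq.~\eqref{phidef}, $-\varphi_4$ is the residue of $P/M^2$ at $x=u/2$. Thus
\begin{equation}\label{phi4}
\varphi_4=\frac{2P(u/2)}{u^3}-\frac{P'(u/2)}{u^2}=\frac q{2u}+\frac{2a_0}{u^3},
\end{equation}
which is the second formula in Eq.~\eqref{phiexpl}. For the first we use $\varphi_1=2[M]_P$ and $12M=P''+q-2u^2$. The quartic $P$ has $X=v^2+s_-$ and $Y=v^2+s_+$. So $\lambda=v^2+s$ and $6\lambda-2X-2Y=6s+2q+2u^2$, and lemma~\ref{periods} gives the claim.

\section{Derivation of the harmonic distribution}\label{appB}

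Here we prove proposition~\ref{harmonic}. We construct a harmonic function $\psi$ and show that it is the Laplace transform of $\kappa\chi$. Let $\sigma,r_1,r_2,\omega$ be positive, and let $v$ be large and positive.

\medskip\noindent\textbf{A harmonic function.} For $j=1,2$ let $\mathcal C_j$ be a thin loop around the half-line $w_j+[0,\infty)$, and let $\mathcal C_3$ be a small circle around $\zeta_1$. These contours are disjoint. We give $x=(x_1,x_2,x_3)$ the weights $(1,1,-2)$. For $y$ near the point~\eqref{slice} we define the translation invariant function
\[
\psi:=\int_{\mathcal C_1}dx_1\int_{\mathcal C_2}dx_2\oint_{\mathcal C_3}\frac{dx_3}{2\pi\imath}\;\mu_x\,p(x)\,e^{-\omega p(x)}\,\frac{F(x_1)F(x_2)}{F(x_3)^2}.
\]
The last factor is $K(x,y)$, continued along the loops. By lemma~\ref{kernel}(i) we can replace $\cD_y$ by $\cD_x$ under the integral. By Eq.~\eqref{Ddef} we can then move $\cD_x$ onto $p\,e^{-\omega p}$, without boundary terms. Lemma~\ref{kernel}(ii) gives $\cD\psi=0$.

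\medskip\noindent\textbf{The integral over $x_3$.} We have $\mu_xp(x)=(x_2-x_3)^{-2}-(x_1-x_3)^{-2}$. Taking the residue at $x_3=u/2$ yields
\begin{equation}\label{wronsk}
\psi=\int_{\mathcal C_1}\int_{\mathcal C_2}\big(M(x_1)V(x_2)-M(x_2)V(x_1)\big)\frac{e^{-\omega(x_1+x_2-u)}}{\sqrt{P(x_1)P(x_2)}}\,dx_1dx_2,
\end{equation}
where, with $P_0=P(u/2)$, $P_1=P'(u/2)$ and Eq.~\eqref{phi4},
\[
V(x)=-\varphi_4+\frac{2\omega P_0}{u^2}+\frac{P_1+2\omega P_0}{u(x-u/2)}+\frac{2P_0}{u(x-u/2)^2}.
\]
The integral~\eqref{wronsk} does not change if we add to $V$ a multiple of $M$, or the expression
\[
\frac2u\,e^{\omega x}\sqrt P\;\partial_x\frac{e^{-\omega x}\sqrt P}{x-u/2}=\frac2u\left(M-\frac{P_1}{2(x-u/2)}-\frac{P_0}{(x-u/2)^2}-\frac{\omega P}{x-u/2}\right),
\]
which contributes a total derivative. This cancels the poles. We have $(P-P_0)/(x-u/2)=(x+u/2)(M-q/2)+a_3$ and $P_0=a_3u/2+a_0$. With Eq.~\eqref{phi4} we may therefore take
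\[
V(x)=(\omega u-1)\varphi_4-\frac\omega u\big(a_3+2xM(x)-qx\big).
\]

\medskip\noindent\textbf{Symmetric variables.} We shrink the loops onto the half-lines and put $\xi=x_1+x_2$ and $z=x_1x_2$. Then $d\xi\wedge dz=(x_1-x_2)\,dx_1\wedge dx_2$ and
\[
\frac{M(x_1)V(x_2)-M(x_2)V(x_1)}{x_1-x_2}=(\omega u-1)\varphi_4\xi-\frac\omega uA,\qquad A:=-2z^2+2a_2z+a_3\xi+\frac{u^2}2\Big(\xi^2-\frac q2-\frac{u^2}4\Big).
\]
Furthermore, with $e_j=w_j(\xi-w_j)$,
\[
Q(z):=P(x_1)P(x_2)=\prod_{j=1}^4(z-e_j)=z^4-2a_2z^3+\big(a_2^2+2a_4-3a_3\xi+a_2\xi^2\big)z^2+\cdots .
\]
The variable $\xi$ runs over $(v,\infty)$. At fixed $\xi$ the variable $z$ runs between $e_1$ and $e_2$ inside the disc $|4z-\xi^2|\le(\xi-v)^2+r_1$, which contains neither $e_3$ nor $e_4$. Hence, up to a non-zero numerical factor,
\begin{equation}\label{psiB}
\psi=\int_v^\infty e^{-\omega(\xi-u)}\big(\omega B-\varphi_4\xi\,\cI\big)\,d\xi,\qquad\cI:=[1]_Q,\qquad B:=u\varphi_4\xi\,\cI-\frac{[A]_Q}u .
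\end{equation}

\medskip\noindent\textbf{The periods.} Put $\eta=\xi^2$, and let primes on $\cI$ and $T$ denote derivatives in $\eta$. Here $T$ is the resolvent cubic of $P$,
\[
T(\eta):=(\eta-v^2)(\eta+s_+)(\eta+s_-)=\eta^3+2a_2\eta^2+(a_2^2-4a_4)\eta-a_3^2 .
\]
Since $e_i-e_j=(w_i-w_j)(\xi-w_i-w_j)$, the quartic $Q$ has
\[
X=(v^2+s_-)(\eta+s_+),\qquad Y=(v^2+s_+)(\eta+s_-).
\]
The quartic $-(s+\eta)T(-s)$ in the variable $s$, with roots $s_+,s_-,-\eta,-v^2$, has the same $X$ and $Y$. By lemma~\ref{periods} we may calculate the periods with this second quartic, and we find
\begin{equation}\label{Iexpl}
\cI=\big\langle(v^2+s)^{-1/2}(\eta+s)^{-1/2}\big\rangle,\qquad[Q'']_Q=12\,T\cI'+2\,T'\cI .
\end{equation}
This holds for $\xi$ near $v$, and then for all $\xi>v$ by analyticity. The integral of $\partial_s\big(\sqrt{-T(-s)}\,(s+\eta)^{-3/2}\big)$ around $s_\pm$ vanishes. Expanding $T(-s)$ in powers of $s+\eta$, this reads
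\begin{equation}\label{PF}
(T\cI')'=-\tfrac18T''\cI=-\tfrac14(3\eta-q-u^2)\,\cI .
\end{equation}
Now $A=-\frac16Q''+\frac13(a_2^2+2a_4+a_2\eta)+\frac{u^2}2\big(\eta-\frac q2-\frac{u^2}4\big)$. With Eqs.~\eqref{Pdef}, \eqref{phi4} and~\eqref{Iexpl} we obtain
\[
[A]_Q=-2T\cI'-(\eta-u^2)(\eta-q/2)\,\cI+u^3\varphi_4\,\cI,
\]
and therefore
\[
B=u\varphi_4(\xi-u)\,\cI+\frac1u\Big(2T\cI'+(\eta-u^2)(\eta-q/2)\,\cI\Big).
\]

\medskip\noindent\textbf{The Laplace transform.} We integrate the term $\omega B$ in Eq.~\eqref{psiB} by parts. At $\xi=v$ we have $T=0$ and $\cI=\big((v^2+s_+)(v^2+s_-)\big)^{-1/2}$. By Eq.~\eqref{phiexpl},
\[
8u^3\varphi_4+8u(v+u)(v^2-q/2)=\big((v+u)^2+r_1\big)\big((v+u)^2+r_2\big),
\]
so the boundary value is $B=2\sigma/J$. For $\xi>v$, Eq.~\eqref{PF} gives
\[
\partial_\xi B-\varphi_4\xi\,\cI=(\xi-u)\left(-\varphi_4\big(\cI-u\,\partial_\xi\cI\big)+\frac{\xi+u}u\Big(\xi\,\cI+\big(\xi^2-\tfrac q2\big)\partial_\xi\cI\Big)\right)=2(\xi-u)W,
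\]
where we inserted Eq.~\eqref{Iexpl} in the last step. With $\kappa=\xi-u$ we arrive at
\[
\psi=2\int e^{-\omega\kappa}\,\kappa\chi\,d\kappa .
\]

As a distribution in $\kappa$, $\cD\chi$ is tempered and supported in $[\sigma,\infty)$. The Laplace transform of $\kappa\cD\chi$ is $\cD\psi/2=0$, so $\cD\chi=0$ for the parameters considered. We can write $\cD\chi=A_1\delta'(\kappa-\sigma)+A_0\delta(\kappa-\sigma)+(\cD W)\Theta(\kappa-\sigma)$, with $A_0,A_1$ independent of $\kappa$. The three coefficients are meromorphic for large $|v|$ and vanish on an open set of real parameters. Hence they vanish identically, which proves proposition~\ref{harmonic}.\qed

\end{document}
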